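\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Solvability and the linearized flow]{Solvability and the growth of the linearized Hamilton flow}
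\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P$ be a classical pseudodifferential operator of order $m$ on a $C^\infty$ manifold $X$ of dimension $n$, with principal symbol $p$ and subprincipal symbol $p_s$. This paper is about obstructions to solving the equation $Pu=f$ near a compact subset of $X$, or microlocally at a compact subset of the cosphere bundle $S^*X$.

For operators of principal type, local solvability is equivalent to condition $(\Psi)$, see \cite[Chapter 26]{Ho} and \cite{De:nt}. This condition forbids $\im(ap)$ to pass from negative to positive values along the oriented bicharacteristics of $\re(ap)$, for any nonvanishing $a$. A real principal symbol satisfies it trivially. One then looks for obstructions near the set $\Sigma_2$ where $p=dp=0$, and these involve $p_s$. Mendoza and Uhlmann \cite{MU} treated $p=\xi_1\xi_2$, and Mendoza \cite{Me} treated symbols with an indefinite, transversally nondegenerate Hessian at an involutive manifold. In both cases a sign change of $\im p_s$ along a limit of bicharacteristics prevents solvability.

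The result closest to ours is due to Dencker \cite[Theorem 2.9]{De:lim}. He proved nonsolvability at the limit of a sequence of bicharacteristics $\gamma_j$ of a real symbol $p$ under three hypotheses. The $\gamma_j$ converge as smooth curves. The curvature of $p^{-1}(0)$ is uniformly bounded along Lagrangean spaces that are carried by the linearized flow. Finally, the primitive of $\im p_s$ along $\gamma_j$ has a well which is much deeper than $|\log\min_{\gamma_j}|H_p||$. In \cite{De:com} he extended this to complex symbols whose Hamilton fields are almost real on $\gamma_j$, keeping all three hypotheses. A different obstruction, coming from the Hamilton field of $p_s$, is studied in \cite{De:sub}, and semiclassical versions for factorizable symbols are studied in \cite{Bo}.

We prove a necessary condition which holds for every operator with real principal symbol. If $P$ is microlocally solvable at $K$, then
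\begin{equation}\label{intro}
 \Delta\le C\log(2+T+\Lambda)
\end{equation}
on all bicharacteristics near $K$. Here $\Delta$ is the depth of the well, $T$ is the elapsed time, and $\Lambda$ is the largest norm of the linearized flow. This is Theorem~\ref{mainthm}. It contains the theorem of \cite{De:lim}, and it needs no Lagrangean spaces, no smooth convergence and no bound on the arc length. It applies, for instance, to bicharacteristics that spiral around a noninvolutive $\Sigma_2$.

It is natural to hope that the curvature hypothesis of \cite{De:lim} can simply be deleted, that is, that $\Lambda$ can be removed from \eqref{intro}. We show that this is false, even if $p$ vanishes to high order. In fact, \eqref{intro} is both necessary and sufficient for solvability in a class of operators that are quadratic in the transversal variables, see Theorem~\ref{convthm}. A converse for all operators is impossible, since solvability is not determined by $p$ and $p_s$. Our method also extends the theorem of \cite{De:com} on complex symbols, see Theorem~\ref{compthm}; there we do not claim that the hypotheses are optimal.

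The proof uses the propagation of Gaussian wave packets, as developed by Hagedorn \cite{Ha} and by Combescure and Robert \cite{CR1,CR2}. Quasimodes were obtained by integrating such packets in time by Paul and Uribe \cite{PU}, and for nonselfadjoint operators by Arnaiz \cite{Ar}. Propagation up to the Ehrenfest time was used for lower resolvent bounds in \cite{BBR}. The idea of tying the frequency to the bicharacteristic, so that the well cuts off the approximate solution, is taken from \cite{De:lim}. An additional point here is that the well itself prevents the packet from returning, so the time integral cannot cancel.

\section{Statement of results}\label{results}

Operators are properly supported and act on half densities. Thus $p+p_s$ is the Weyl symbol of $P$ modulo terms of order $m-2$ in any coordinates. We write $a\ls b$ for $a\le Cb$, and $a\cong b$ if also $b\ls a$. The $L^2$ norm is $\mn u$, and the norm in the Sobolev space $H_{(k)}$ is $\mn u_{(k)}$. Subsets of $S^*X$ are identified with cones in $T^*X\setminus0$. The following notion comes from \cite[Section 26.4]{Ho}.

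\begin{defn}
The operator $P$ is \emph{microlocally solvable} at the compact set $K\subset S^*X$ if, for some integer $N$, each $f\in H^{loc}_{(N)}(X)$ admits $u\in\mathcal D'(X)$ with $\wf(Pu-f)\cap K=\emptyset$.
\end{defn}

Fix Riemannian metrics on $X$ and $S^*X$. Multiplying $P$ on both sides by an elliptic operator with principal symbol $|\xi|^{(1-m)/2}$ does not affect solvability. It multiplies $p$, and the restriction of $p_s$ to $p^{-1}(0)$, by $|\xi|^{1-m}$. So \emph{we assume that $m=1$}, and for operators of other orders all quantities refer to this normalization.

The function $\log|\xi|$ identifies $T^*X\setminus0$ with $S^*X\times\br$. We use the product metric, which is locally equivalent to $|dx|^2+|d\xi|^2/|\xi|^2$, for distances, for norms of tangent vectors and for the covariant derivative $\nabla$. In this metric the symplectic form has size $\cong|\xi|$. The Hamilton field $H_p$ commutes with dilations, so it is bounded with all derivatives over compact sets.

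Let $p$ be real. A \emph{bicharacteristic} is an integral curve $\gamma:I\to p^{-1}(0)$ of $H_p$ on a compact interval $I$. We denote by $\Phi(t',t)$ the differential at $\gamma(t)$ of the flow $\exp((t'-t)H_p)$.

\begin{defn}
The \emph{time}, \emph{expansion} and \emph{depth} of $\gamma$ are
\begin{gather}
 T(\gamma)=|I|,\qquad \Lambda(\gamma)=\max_{t,t'\in I}\mn{\Phi(t',t)},\notag\\
 \Delta(\gamma)=\max_{\substack{t_1\le t_0\le t_2\\ t_1,t_2\in I}}\ \min_{i=1,2}\int_{t_0}^{t_i}\im p_s(\gamma(t))\,dt.\label{depth}
\end{gather}
\end{defn}

These numbers do not change if $\gamma$ is dilated. The depth is positive precisely when $\im p_s$ changes sign from $-$ to $+$ along $\gamma$. Our main result is the following.

\begin{thm}\label{mainthm}
Assume that $P$ has real principal symbol and is microlocally solvable at the compact set $K\subset S^*X$. Then there are a neighborhood $U$ of $K$ and a constant $C$ such that
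\begin{equation}\label{main}
 \Delta(\gamma)\le C\log\big(2+T(\gamma)+\Lambda(\gamma)\big)
\end{equation}
for every bicharacteristic $\gamma$ in $U$.
\end{thm}

We say that a sequence $\gamma_j$ \emph{accumulates in} $K$ if every neighborhood of $K$ contains $\gamma_j$ for large $j$. A section $L$ of Lagrangean subspaces of $\ker dp$ over a nonconstant bicharacteristic is \emph{grazing}, in the terminology of \cite{De:lim}, if it is invariant under $\Phi$. Note that $H_p\in L$.

\begin{cor}\label{grazcor}
Let $p$ be real, and let $\gamma_j$ be nonconstant bicharacteristics accumulating in $K$, with grazing Lagrangean spaces $L_j$. Put $\kappa_j=\min_{\gamma_j}|H_p|$, and let $k_j$ be the norm of the map $L_j\ni v\mapsto\nabla_v(H_p/|H_p|)$. If
\[
 \Delta(\gamma_j)\Big/\Big(1+|\log\kappa_j|+\int_{\gamma_j}(1+k_j)|H_p|\,dt\Big)\to\infty,
\]
then $P$ is not microlocally solvable at $K$.
\end{cor}

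Since $|H_p|\,dt$ is the element of arc length, the hypotheses of \cite[Theorem 2.9]{De:lim} say that the $\gamma_j$ converge in $C^\infty$ with bounded lengths, that $k_j\le C$, and that $\Delta(\gamma_j)/|\log\kappa_j|\to\infty$ with $\kappa_j\to0$. That theorem is therefore a special case.

At $\Sigma_2$ the linearization $F=\nabla H_p$ is the Hamilton map. When its spectrum is imaginary, we get a necessary condition which is just condition $(\Psi)$ for $p_s$ on the limit curves.

\begin{cor}\label{psicor}
Let $p$ be real, and let $\gamma_j$ be bicharacteristics defined on $[0,T_j]$. Assume that the projections to $S^*X$ of the curves $[0,1]\ni\theta\mapsto\gamma_j(T_j\theta)$ converge uniformly to a curve $\Gamma$ in $\Sigma_2$, and that all eigenvalues of $F$ lie in $i\br$ at every point of $\Gamma$. If $\im p_s$ changes sign from $-$ to $+$ along $\Gamma$, then $P$ is not microlocally solvable at $\Gamma$.
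\end{cor}

We turn to the converse. Use variables $(s,x,y,z)\in\br\times\br^d\times\br^l\times\br$, where $d\ge0$ and $l\ge1$, with dual variables $(\sigma,\xi,\eta,\zeta)$. Let $P$ be the second order differential operator with Weyl symbol
\begin{equation}\label{model}
 \alpha(s,y)\sigma\zeta+q(s,y;\zeta x,\xi)+b(s,y)\zeta .
\end{equation}
Here $\alpha$ is real, $b$ is complex, and $q(s,y;\cdot)$ is an arbitrary real quadratic form on $\br^{2d}$, all smooth in $(s,y)$. We assume that $|\alpha|\gs|y_1|^{N_0}$ locally, for some $N_0$. For a compact interval $J$, put
\[
 \Gamma=\{s\in J,\ x=y=z=0,\ \sigma=\xi=\eta=0,\ \zeta>0\}.
\]
For $y_1\ne0$, let $B_y$ be a primitive of $s\mapsto\im b(s,y)/\alpha(s,y)$. Let $S_y(s',s)$ be the flow in $\br^{2d}$ of the linear equation $dZ/ds=\alpha^{-1}H_q(Z)$; if $d=0$ we put $\mn{S_y}=1$.

\begin{thm}\label{convthm}
For the operator \eqref{model} the following are equivalent.
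\begin{enumerate}
\item[(i)] $P$ is microlocally solvable at $\Gamma$.
\item[(ii)] The inequality \eqref{main} holds for some $C$ and all bicharacteristics in some neighborhood of $\Gamma$.
\item[(iii)] There are a compact interval $J'$ with $J$ in its interior, $0<\delta<1/2$ and $C$ such that
\begin{equation}\label{modcond}
 \min_{i=1,2}\big(B_y(s_i)-B_y(s_0)\big)\le C\log\Big(|y_1|^{-1}+\max_{s,s'\in[s_1,s_2]}\mn{S_y(s',s)}\Big)
\end{equation}
whenever $s_1<s_0<s_2$ lie in $J'$, $|y|<\delta$ and $y_1\ne0$.
\end{enumerate}
\end{thm}

Our last result concerns complex principal symbols.

\begin{thm}\label{compthm}
Let $P$ have an arbitrary principal symbol $p$, and let $\{a_j\}$ be bounded in $C^\infty(S^*X)$. Let $\gamma_j\subset p^{-1}(0)$ be bicharacteristics of $\re(a_jp)$ which have bounded lengths, meet $\{|\xi|=1\}$ and accumulate in $K$, and let $L_j$ be grazing Lagrangean spaces over them. Assume that $|a_j|\ge c>0$ on $\gamma_j$ and that $0<\kappa_j=\min_{\gamma_j}|H_p|\to0$. Assume also that for some $\varepsilon>0$ we have, on $\gamma_j$,
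\begin{gather}
 |\nabla_vH_p|\le C|H_p||v|,\qquad |H_{\im a_jp}|\le C\kappa_j^{3+\varepsilon}|H_p|,\label{comp1}\\
 |\nabla^2(\im a_jp)(v,v')|\le C\kappa_j^{1+\varepsilon}|H_p||v||v'|\label{comp2}
\end{gather}
for $v\in L_j$ and $v'\in\ker d\re(a_jp)$. Define $\Delta_j$ by \eqref{depth} with $p_s$ replaced by $a_jp_s$. If $\Delta_j/|\log\kappa_j|\to\infty$, then $P$ is not microlocally solvable at $K$.
\end{thm}

Normalize the multipliers so that $|a_j|=1$ on $\gamma_j$. The hypotheses of the main theorem of \cite{De:com} then give \eqref{comp1} and \eqref{comp2} with the exponents $14/3$ and $4/3$ in place of $3+\varepsilon$ and $1+\varepsilon$, see Section~2 of that paper. It also assumes condition $(\Psi)$ and smooth convergence.

The necessary conditions will be derived from a standard estimate.

\begin{rem}\label{solvrem}
Let $P$ be microlocally solvable at $K\subset S^*Y$, where $Y\Subset X$ is open. By \cite[Lemma 26.4.5]{Ho} there are integers $N,\nu\ge0$ and a pseudodifferential operator $A$ with $\wf(A)\cap K=\emptyset$ such that
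\begin{equation}\label{solvest}
 \mn u_{(-N)}\le C\big(\mn{P^*u}_{(\nu)}+\mn u_{(-N-n)}+\mn{Au}\big),\qquad u\in C_0^\infty(Y).
\end{equation}
By interpolation, $\mn u_{(-N-n)}$ may be replaced by $\mn u_{(-k)}$ for any fixed $k$.
\end{rem}

After the examples in Section~\ref{exem}, we reduce $P^*$ to a normal form on wave packets in Section~\ref{norm}. We construct an approximate solution in Section~\ref{transp} and bound it from below in Section~\ref{lower}. The necessary conditions are proved in Section~\ref{pfsect}, and the converse in Section~\ref{convsect}.

\section{Examples}\label{exem}

The first two examples are applications of Corollary~\ref{psicor}.

\begin{exe}
Let $p$ be real, and suppose that near $w\in\Sigma_2$ the set $\Sigma_2$ is a manifold with tangent space $\ker F$. Suppose that $F^2$ has constant rank, that $\ker F^2\cap\ran F^2=0$, and that the Hessian of $p$ is indefinite, but definite on $\ran F^2$. Then $F$ has imaginary spectrum. The case $F^2=0$ is the setting of \cite{Me}. The hypotheses also allow the hyperbolic Hessians
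\[
 -\xi_0^2+\sum_{j\le k}\mu_j(x_j^2+\xi_j^2)+\sum_{k<j\le k'}\xi_j^2,\qquad\mu_j>0,
\]
for which the curvature condition fails according to \cite[Section 3]{De:lim}. We claim that \emph{if $\im p_s(w)=0$ and $d\im p_s(w)$ does not vanish on $\ker F\cap\ran F$, then $P$ is not microlocally solvable at any compact neighborhood of $w$.}

Take coordinates $(y,z_0,z_1)$ centered at $w$ with $\Sigma_2=\{z=0\}$, such that on $\Sigma_2$ the $z_1$ directions span $\ran F^2$ and the other directions span $\ker F^2$. Hamilton's equations read
\[
 \dot y=F_0(y)z_0+O(|z|^2),\qquad \dot z_0=O(|z|^2),\qquad \dot z_1=F_1(y)z_1+O(|z|^2).
\]
Since $F_1(y)$ is skew for the Hessian, there is a function $E\cong|z|^2$ with $\dot E=O(E^{3/2})$. Let $v\notin\ker F$ be a null vector of the Hessian at $w$, and let $v_0$ be its component in $\ker F^2$. There are bicharacteristics $\gamma_\varepsilon$ with $\gamma_\varepsilon(0)=\varepsilon v+O(\varepsilon^2)$, and they satisfy $z=O(\varepsilon)$ for $|t|\le c/\varepsilon$. A subsequence of the curves $\gamma_\varepsilon(\theta/\varepsilon)$, $|\theta|\le c$, converges uniformly to a curve $\theta Fv_0+O(\theta^2)$ in $\Sigma_2$. The vectors $v$ span the tangent space, so the vectors $Fv_0$ span $\ker F\cap\ran F$. As $v$ may be replaced by $-v$, we can arrange that $d\im p_s(Fv_0)>0$. Corollary~\ref{psicor} now gives the claim.
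\end{exe}

\begin{exe}
In the variables $(x_1,x_2,y,z)$, and near $x=\xi=0$, $\zeta>0$, let
\[
 p=I_1-\omega(y,\eta/\zeta)I_2,\qquad I_i=\xi_i^2/\zeta+x_i^2\zeta,\quad\omega>0.
\]
Here $\Sigma_2=\{x=\xi=0\}$ is symplectic and $F$ has imaginary spectrum. The functions $I_1$, $I_2$, $\zeta$ and $\omega$ are conserved. Consider a bicharacteristic with $\zeta=1$ and $I_2=\varepsilon$. Its $(y,z,\eta,\zeta)$ part follows the flow of $-\varepsilon H_\omega$ up to an error $O(\varepsilon)$, because $\partial_\zeta I_i$ is periodic in time with mean zero. So every compact piece of an integral curve of $-H_\omega$ in $\Sigma_2$ is a limit curve in Corollary~\ref{psicor}. Solvability there requires that $\im p_s$ does not change sign from $-$ to $+$ along it. The approximating bicharacteristics have lengths $\cong\varepsilon^{-1/2}$.
\end{exe}

In the remaining examples we use Theorem~\ref{convthm} with $J=[-1,1]$. By the \emph{lines} we mean the bicharacteristics on which $s\in J$, $y$ is constant, $\zeta=1$ and the other variables vanish. They converge to $\Gamma$ in $C^\infty$ as $y\to0$. In these examples $\partial_s,\partial_x,\partial_\eta,\partial_z$ span a grazing Lagrangean space over them.

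\begin{exe}\label{powerex}
For positive integers $m_1,m_2,m_3$, let
\[
 P=\big(y^{m_1}D_s+\tfrac12y^{m_2}(xD_x+D_xx)+iy^{m_3}s\big)D_z .
\]
Then $B_y=y^{m_3-m_1}s^2/2$ and $\log\mn{S_y(s',s)}=|y|^{m_2-m_1}|s'-s|$. By \eqref{modcond}, \emph{$P$ is microlocally solvable at $\Gamma$ if and only if $m_3\ge\min(m_1,m_2)$.}

On the lines with $y>0$ we have $\kappa\cong y^{m_1}$ and $\Delta=y^{m_3-m_1}/2$, and the curvature in Corollary~\ref{grazcor} is $\ls1+y^{m_2-m_1}$. When $m_2\le m_3<m_1$, all hypotheses of \cite[Theorem 2.9]{De:lim} hold except the curvature bound, and yet $P$ is solvable. Taking $m_2=m_3=m_1-1$ large, we see that $k_j\le C$ cannot be replaced in that theorem by $k_j\le\kappa_j^{-\varepsilon}$ for any $\varepsilon>0$, however high the order of vanishing of $p$.
\end{exe}

\begin{exe}
Let the symbol \eqref{model} be $\big(y(s^2+y^{2h})\sigma+yx\xi+is\big)\zeta$, with $h=1$ or $2$. The Hamilton map is nilpotent on $\Gamma$, and $\im p_s$ changes sign from $-$ to $+$ on $\Gamma$. We have $B_y=(2y)^{-1}\log(s^2+y^{2h})$. The left side of \eqref{modcond} can be positive only if $y>0$ and $s_1<0<s_2$. With $r=\min(-s_1,s_2)/y^h$, its maximum over $s_0$ is $(2y)^{-1}\log(1+r^2)$, while
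\[
 2y^{-h}\arctan r\le\log\max\mn{S_y}\le\pi y^{-h}.
\]
For $h=1$, \eqref{modcond} fails by a factor $|\log y|$, so $P$ is not solvable. For $h=2$ it holds, since $\log(1+r^2)\ls|\log y|\arctan r$, so $P$ is solvable. Hence the parametrization by time in Corollary~\ref{psicor} cannot be replaced by arc length.
\end{exe}

\begin{exe}
Let $l=2$, $q=0$, $E=\exp(-1/y_2^2)$, $\alpha=y_1^2+E$ and $b=icsE\log(1/E)$, with $c>0$. By treating $E\ge y_1^2$ and $E<y_1^2$ separately, we find $E\log(1/E)/\alpha\le2|\log|y_1||$ for $|y|<1/2$. So $P$ is solvable at $\Gamma$ for every $c$. On the lines with $y_1=0$ the curvature is bounded, $\kappa\cong E$, $\Delta=\frac c2\log(1/E)$ and $\Lambda\ls|y_2|^{-3}$. Thus $T$ cannot be omitted from \eqref{main}. Also, no fixed lower bound on $\Delta(\gamma_j)/|\log\kappa_j|$ is enough in the theorem of \cite{De:lim}.
\end{exe}

\begin{exe}
Let $d=0$ and $l=1$. The operator $y^4D_sD_z$ is solvable at $\Gamma$. The operator $P=y^4D_sD_z+is$ has the same principal and subprincipal symbols, but it is not solvable there. Indeed, take $0\ne\phi\in C_0^\infty(1,2)$, and let $u$ have the partial Fourier transform
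\[
 \exp\big(-s^2/(2y^4\zeta)\big)\,\phi(\lambda^{1/2}y)\,\phi(\lambda^{-1/2}(\zeta-\lambda))
\]
with respect to $z$. Then $P^*u=0$, and $u=\lambda^{1/2}e^{i\lambda z}u_\lambda(\lambda^{1/2}(s,y,z))$, where $u_\lambda$ has a nonzero limit in $\cS$ as $\lambda\to\infty$. After a cutoff this contradicts \eqref{solvest}. So no condition on $p$ and $p_s$ characterizes solvability in general.
\end{exe}

\section{The normal form}\label{norm}

In Sections \ref{norm}--\ref{lower} the principal symbol may be complex, and $P$ is microlocally solvable at $K$. We take $Y,A,N,\nu$ from Remark~\ref{solvrem}, and a neighborhood $U$ of $K$ with compact closure in $S^*Y\setminus\wf(A)$. We fix $r\ge1$, $c_0>0$ and a bounded set $\mathcal B\subset S^0_{1,0}(T^*X)$, and consider the following data.
\begin{itemize}
\item A symbol $a\in\mathcal B$, homogeneous of degree $0$ for $|\xi|\ge1$. We write $ap=p_1+ip_2$ with $p_1,p_2$ real.
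\item An integral curve $\gamma:I\to U\cap p^{-1}(0)$ of $H_{p_1}$ on which $|a|\ge c_0$.
\item Linear symplectic maps $S(t):T^*\br^n\to T_{\gamma(t)}(T^*X)$ which are carried into each other by the linearized flow of $H_{p_1}$.
\item Real symbols $\ell_t\in\mathcal B$, continuous in $t$, with $\ell_t(\gamma(t))=0$.
\item Numbers $T,\lambda,\mu\ge1$ and $\rho>0$ such that, at all points of $\gamma$,
\end{itemize}
\begin{gather}
 |I|\le T,\qquad |H_{p_1}|\ge1/T,\qquad |\xi|\le\lambda\le\mu^r,\qquad \mn{S}\le\rho,\label{data1}\\
 T^2\rho+T\lambda\rho^3+T\mn{S^*dp_2}+T\mn{S^*\nabla^2(p_2-\ell_tp_1)}\le1/\mu .\label{data2}
\end{gather}
Here $S^*$ denotes pullback of forms. For Theorem~\ref{mainthm} only the case $a=1$, $p_2=0$, $\ell_t=0$ is needed. Both necessary conditions follow from the next result, whose proof is completed in Section~\ref{pfsect}.

\begin{prop}\label{keyprop}
There are constants $C$ and $\mu_0$, independent of the data, such that if $\mu\ge\mu_0$ then the depth \eqref{depth} of $\gamma$, with $p_s$ replaced by $ap_s$, is at most $C\log\mu$.
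\end{prop}

All estimates below are uniform in the data, and $\mu$ is assumed to be large. A quantity is \emph{negligible} if it is $O(\mu^{-j})$ for every $j$. Since $S$ is symplectic, we have $\mn{S^{-1}}\ls|\xi|\rho$, and so $1\ls|\xi|\rho^2$ on $\gamma$. The number
\[
 \beta=|S(t)^{-1}H_{p_1}(\gamma(t))|
\]
does not depend on $t$, and $1/(T\rho)\le\beta\ls\lambda\rho$. Together with \eqref{data2} this gives
\begin{equation}\label{sizes}
 1\ls\lambda\rho^2\le\beta/\mu,\qquad \mu\le\beta\ls\lambda,\qquad T\ls\lambda,\qquad \mu^2\ls|\xi|\le\mu^r .
\end{equation}
In particular, high powers of $\rho$, $|\xi|^{-1}$ and $\mu^{-1}$ are interchangeable.

The curve may pass through many coordinate patches, so we let the coordinates move with it. Take a parallel orthonormal frame along the base curve of $\gamma$. Let $\Psi_t$ be the corresponding exponential map at the base point of $\gamma(t)$, defined on a small fixed ball in $\br^n$. The base curve has bounded velocity, so $\Psi_t$ and the vector fields $V_t=(d\Psi_t)^{-1}\partial_t\Psi_t$ are bounded in $C^\infty$. In the induced symplectic coordinates we have $\gamma(t)=(0,\xi(t))$, and $S(t)$ is a symplectic matrix. The flow of $H_{p_1}$ becomes the flow of the time dependent Hamiltonian
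\[
 h_t(x,\xi)=p_1(x,\xi)-\w{V_t(x),\xi}.
\]
At $\gamma(t)$ we have $\partial_\xi h_t=0$ and $\partial_xh_t=-\xi'(t)$, and $h_t=0$ by homogeneity. The matrices $S(t)$ evolve by the Hamilton flow of the quadratic Taylor term $h_t^{(2)}$ of $h_t$ at $\gamma(t)$.

We write $b^w$ for the Weyl quantization of $b$. There is a smooth family of metaplectic operators $M(t)$, unitary on $L^2$ and continuous on $\cS$, such that $M(t)^{-1}b^wM(t)=(b\circ S(t))^w$ and $D_tM+(h_t^{(2)})^wM=0$; see \cite[Theorem 18.5.9]{Ho} and \cite[Chapter 3]{CR2}. Put $\cU_t=e^{i\w{x,\xi(t)}}M(t)$. Then
\begin{equation}\label{egorov}
 \cU_t^{-1}b^w\,\cU_t=b(\gamma(t)+S(t)Z)^w,\qquad Z\in T^*\br^n .
\end{equation}
Fix $\chi\in C_0^\infty$ supported in the ball, with $0\le\chi\le1$ and $\chi=1$ near $0$. The \emph{wave packet} with profile $\phi\in\cS(\br^n)$ is the half density
\[
 W_t\phi=\Psi_{t*}(\chi\,\cU_t\phi).
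\]
If $b$ is a symbol in the coordinates $\Psi_t$, we let $b_{t,k}(Z)$ be the Taylor polynomial of degree $<k$ of $b(\gamma(t)+S(t)Z)$ at $Z=0$, with $b_{t,0}=0$.

\begin{lem}\label{explem}
Let $s,k\ge0$ be integers. Let $Q$ range over a bounded set in $\Psi^m_{1,0}(X)$, and let $q$ be its Weyl symbol in the coordinates $\Psi_t$. There is a continuous seminorm $|\cdot|_*$ on $\cS$, independent of the data, such that
\begin{gather*}
 \mn{W_t\phi}_{(s)}\le|\xi(t)|^s|\phi|_*,\qquad \mn{(1-\chi^2)\,\cU_t\phi}\le\rho^k|\phi|_*,\\
 \mn{QW_t\phi-W_tq_{t,k}^w\phi}_{(s)}\le|\xi(t)|^{m+s}\rho^k|\phi|_* .
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{egorov}, $\cU_t^{-1}D_{x_j}\cU_t$ has an affine symbol with coefficients $O(|\xi(t)|)$. This gives the first estimate, also for $\cU_t\phi$.

Suppose that $\partial_x^{\alpha}\partial_\xi^{\alpha'}b=O(|\xi(t)|^{m-|\alpha'|})$ on all of $T^*\br^n$, for all $\alpha,\alpha'$. By Taylor's formula, every derivative of $b(\gamma(t)+S(t)Z)-b_{t,k}(Z)$ is $O(|\xi(t)|^m\rho^k\w Z^k)$. The Weyl quantization of such a symbol is continuous on $\cS$, with bounds $O(|\xi(t)|^m\rho^k)$. Hence
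\begin{equation}\label{taylor}
 b^w\,\cU_t\phi=\cU_t\big(b_{t,k}^w\phi+O(|\xi(t)|^m\rho^k)\big),
\end{equation}
where the error is measured in $\cS$. Taking $b=1-\chi^2$ gives the second estimate.

Let $\chi_1,\chi_2$ be fixed $C_0^\infty$ functions of $(x,(\xi-\xi(t))/|\xi(t)|)$ with small supports, such that $\chi_1=1$ near $\gamma(t)$ and $\chi_2=1$ near the support of $\chi_1$. By \eqref{taylor}, $(1-\chi_1^w)\cU_t\phi$ is negligible in every Sobolev norm. By the calculus,
\[
 Q\Psi_{t*}\chi\chi_1^w-\Psi_{t*}\chi(\chi_2q)^w\chi_1^w
\]
has norm $O(|\xi(t)|^{-j})$ from $L^2$ to $H_{(s)}$ for every $j$. So $QW_t\phi$ differs from $\Psi_{t*}\chi(\chi_2q)^w\cU_t\phi$ by a negligible term. Now apply \eqref{taylor} with $b=\chi_2q$.
\end{proof}

Quantize $a$ and $\ell_t$ with kernels supported close to the diagonal, and put
\[
 P_a=a(x,D)P,\qquad G_t=1+i\ell_t(x,D).
\]

\begin{prop}\label{normprop}
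Let $k\ge3$. There are a function $c(t)$ and polynomials $g_t(Z)$ of degree $<k$, continuous in $t$, with the following properties. The coefficients of $g_t$ are $O(1/(T\mu))$. The integral of $\im c+\im(ap_s)(\gamma)$ over any subinterval of $I$ is $O(1)$. For each $s\ge0$ there is a seminorm such that, for all $\phi\in C^1(I,\cS)$,
\[
 \mn{(D_t+P_a^*G_t)W_t\phi-W_t(D_t+c(t)+g_t^w)\phi}_{(s)}\le\lambda^{1+s}\rho^k|\phi(t)|_* .
\]
\end{prop}

\begin{proof}
On half densities we have $D_t\Psi_{t*}f=\Psi_{t*}(D_t-\w{V_t,\xi}^w)f$. The definition of $\cU_t$ gives $D_t\,\cU_t\phi=\cU_t(D_t-h_{t,3}^w)\phi$, where $h_{t,3}$ is the Taylor polynomial of degree $<3$ of $h_t(\gamma(t)+S(t)Z)$. It remains to apply Lemma~\ref{explem} to $P_a^*G_t-\w{V_t,\xi}^w$. The symbol of this operator is $h_t+e_t+c_t$, where $c_t$ is bounded in $S^0_{1,0}$ and
\[
 e_t=\ell_tp_2-i(p_2-\ell_tp_1).
\]
Let $c(t)=c_t(\gamma(t))$, and let $g_t$ be the Taylor polynomial of degree $<k$ of this symbol minus $h_{t,3}+c(t)$. The stated estimate follows.

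The terms of degree $\ge3$ from $h_t+e_t$ have coefficients $O(\lambda\rho^3)$. The terms of degree $\ge1$ from $c_t$ have coefficients $O(\rho)$. Since $p_1=p_2=\ell_t=0$ at $\gamma(t)$, the terms of degree $\le2$ from $e_t$ have coefficients bounded by a constant times
\[
 \mn{S^*dp_2}+\mn{S^*\nabla^2(p_2-\ell_tp_1)}+\rho^2|dp_2| .
\]
The last term accounts for the difference between $\nabla^2$ and the coordinate Hessian, and it is $\ls\lambda\rho^3\mn{S^*dp_2}$. By \eqref{data2}, all these coefficients are $O(1/(T\mu))$.

Finally, since $p=0$ at $\gamma(t)$, the composition formula gives
\[
 c(t)=\overline{ap_s+\tfrac1{2i}\{a,p\}}+\tfrac12\{p_1-ip_2,\ell_t\}+O(|\xi|^{-1}),
\]
and $\{a,p\}=-a^{-1}(H_{p_1}+iH_{p_2})a$ there. Thus
\[
 \im c=-\im(ap_s)-\tfrac12\tfrac d{dt}\log|a(\gamma(t))|+O(|H_{p_2}|+\rho^2).
\]
The error is $O(1/T)$, because $|H_{p_2}|\le\rho\mn{S^*dp_2}$. Since $\log|a|$ is bounded on $\gamma$, the proof is complete.
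\end{proof}

\section{The transport equations}\label{transp}

Fix an integer $k>r(N+\nu+3)$. To prove Proposition~\ref{keyprop}, we assume that the depth is at least $k\log\mu+1$, and we shall reach a contradiction for large $\mu$. We first choose a good part of the curve.

\begin{lem}\label{intlem}
After shrinking $I$ and translating $t$, we may assume that $I=[t_-,t_+]\supset[-1,1]$ and that $B(t)=\int_0^t\im(ap_s)(\gamma(t'))\,dt'$ satisfies
\begin{equation}\label{well}
 B(t_\pm)=B_*\ge k\log\mu,\qquad 0\le B(t)\le B_*-\dist(t,\partial I)/T\quad\text{on }I .
\end{equation}
\end{lem}

\begin{proof}
Take $t_1<t_0<t_2$ where the depth is attained, and translate so that $t_0=0$. Then $B\ge0$ on $[t_1,t_2]$. Let $(t_-,t_+)\in[t_1,0]\times[0,t_2]$ maximize
\[
 \min(B(t_-),B(t_+))-(t_+-t_-)/T,
\]
and put $B_*=\min(B(t_-),B(t_+))$. Comparison with $(t_1,t_2)$ gives $B_*\ge k\log\mu$. Since $B'$ is bounded, $|t_\pm|\ge1$. For $t_-<t\le0$, comparison with $(t,t_+)$ gives $\min(B(t),B(t_+))\le B_*-(t-t_-)/T$. This minimum must be $B(t)$, since $B(t_+)\ge B_*$. The same argument works for $0\le t<t_+$, and continuity gives $B(t_\pm)=B_*$.
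\end{proof}

Let $\phi_0(x)=\pi^{-n/4}e^{-|x|^2/2}$. With $c$ and $g_t$ from Proposition~\ref{normprop}, solve the transport equations
\[
 D_t\phi_{j+1}=-g_t^w\phi_j,\qquad\phi_{j+1}(0)=0,\qquad j\ge0 .
\]
By induction, $\phi_j=O(\mu^{-j})$ in $\cS$. So $\phi=\sum_{j<k}\phi_j$ is bounded in $\cS$, and $(D_t+g_t^w)\phi=g_t^w\phi_{k-1}=O(\mu^{-k})$. Put
\[
 v(t)=\exp\Big(-i\int_0^tc(t')\,dt'\Big)W_t\phi(t),\qquad f(t)=(D_t+P_a^*G_t)v(t).
\]
The exponential has modulus $\cong e^{-B(t)}\le1$. Proposition~\ref{normprop}, Lemma~\ref{explem} and \eqref{sizes} give
\begin{equation}\label{vest}
 \int_I\mn{f(t)}_{(s)}\,dt\ls\lambda^{2+s}\mu^{-k},\qquad \mn{v(t_\pm)}_{(s)}\ls\lambda^s\mu^{-k}.
\end{equation}
Our approximate solution is
\begin{equation}\label{udef}
 u=\int_Ia(x,D)^*G_tv(t)\,dt .
\end{equation}
It belongs to $C_0^\infty(Y)$ if the coordinate ball and the supports of the kernels were chosen small enough.

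\begin{prop}\label{upperprop}
We have $\mn{P^*u}_{(\nu)}+\mn u_{(-k)}+\mn{Au}\ls\lambda^{\nu+2}\mu^{-k}$.
\end{prop}

\begin{proof}
Since $P^*u=\int_If\,dt+i(v(t_+)-v(t_-))$, the first term is handled by \eqref{vest}. Lemma~\ref{explem}, applied to operators of order $-k$ with no Taylor terms, gives $\mn u_{(-k)}\ls T\sup_I|\xi(t)|^{-k}\ls\lambda\mu^{-k}$. The symbol of $Aa(x,D)^*G_t$ is uniformly of order $-\infty$ near $U$, so $\mn{Au}$ is negligible by the same lemma.
\end{proof}

\section{The lower bound}\label{lower}

We shall test $u$ against $\psi=v(0)=W_0\phi_0$. Let $R=\mu^{\varepsilon_0}$, where $0<\varepsilon_0\le1/3$ is a constant to be chosen. Let $E_t(R)\subset T^*X$ be the set which in the coordinates $\Psi_t$ is the ellipsoid $\{\gamma(t)+S(t)Z:|Z|\le R\}$. The first lemma shows that the packet cannot return to its starting position.

\begin{lem}\label{retlem}
If $\tau\in I$ and $E_0(R)\cap E_\tau(R)\ne\emptyset$, then $|\tau|\le4R/\beta$.
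\end{lem}

\begin{proof}
Put $H=H_{p_1}$, and write an integral curve of $H$ in the moving coordinates as $\gamma(t)+S(t)Z(t)$. As long as $|Z|\le2R$, Taylor's formula gives
\[
 |Z'|\ls\mn{S^{-1}}\rho^2|Z|^2\ls\lambda\rho^3R^2\le R^2/(T\mu).
\]
Hence a curve which lies in $E_t(R)$ for one $t\in I$ lies in $E_t(2R)$ for all $t\in I$.

Let $w\in E_0(R)\cap E_\tau(R)$ and $w(t)=\exp(tH)w$. Then $w(t)\in E_t(2R)$ when $t\in I$, and $w(t)\in E_{t+\tau}(2R)$ when $t+\tau\in I$. When both hold, the distance between $\gamma(t)$ and $\gamma(t+\tau)$ is $O(R\rho)$, so $B'(t+\tau)-B'(t)=O(R\rho)$. Suppose that $\tau>0$. Integration over $[t_-,0]$ gives
\[
 B(t_-+\tau)=B_*+B(\tau)+O(TR\rho)\ge B_*-CTR\rho .
\]
By \eqref{well} we get $\dist(t_-+\tau,\partial I)\ls T^2R\rho\le R/\mu$. The distance from $t_-+\tau$ to $t_+$ is at least $|t_-|\ge1$, so $\tau\ls R/\mu$. If $\tau<0$ we integrate over $[0,t_+]$ instead. In both cases $|\tau|\ll1$.

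Now work in the fixed coordinates $\Psi_0$, with the norm at $\gamma(0)$, and put $H_0=H(\gamma(0))$. We have $H(w)=H_0+O(R\rho)$ and $R\rho\ll1/T\le|H_0|$. Thus
\[
 w-w(-\tau)=\tau\big(H_0+O(R\rho+|\tau||H_0|)\big).
\]
Since $w\in E_0(R)$ and $w(-\tau)\in E_0(2R)$, the left side is $O(R\rho)$. Therefore $|\tau||H_0|\ls R\rho$, and the right side is $\tau(H_0+O(R\rho))$. Applying $S(0)^{-1}$ and using \eqref{sizes}, we obtain
\[
 3R\ge|\tau|(\beta-C\lambda\rho^2R)\ge|\tau|\beta(1-CR/\mu),
\]
which proves the lemma.
\end{proof}

\begin{lem}\label{orthlem}
If $E_0(R)\cap E_t(R)=\emptyset$ and $\varphi,\varphi'$ are bounded in $\cS$, then $\w{W_t\varphi,W_0\varphi'}$ is negligible.
\end{lem}

\begin{proof}
We construct a real symbol $\theta$ such that $\theta/(\lambda\rho)$ is bounded in $S^0_{1,0}$ and
\begin{equation}\label{sep}
 \theta(\gamma(0))=0,\qquad\theta(\gamma(t))=1,\qquad\mn{S(0)^*d\theta}+\mn{S(t)^*d\theta}\le2/R .
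\end{equation}
Note that $\lambda\rho\gs1$. If the distance between $\gamma(0)$ and $\gamma(t)$ exceeds a small fixed constant, we take a cutoff function which is $0$ near $\gamma(0)$ and $1$ near $\gamma(t)$.

Otherwise, let $\widetilde S$ be the matrix of $S(t)$ in the coordinates $\Psi_0$, and consider the ellipsoid $\widetilde E=\{\gamma(t)+\widetilde SZ:|Z|\le R/2\}$ in these coordinates. The change to the coordinates $\Psi_t$ differs from its linearization by $O(\rho^2R^2)$ on $\widetilde E$. Since $\mn{S^{-1}}\rho^2R^2\ls R^2/\mu\ll1$, we have $\widetilde E\subset E_t(R)$. So $\widetilde E$ and $E_0(R)$ are disjoint convex sets, and a suitably normalized affine function separating them satisfies \eqref{sep}. Its differential has norm $\ls\mn{S(0)^{-1}}\ls\lambda\rho$. We obtain $\theta$ by cutting it off to a ball of fixed radius.

Let $\Theta$ be a symmetric quantization of $\theta$. Its symbols in the two coordinate systems differ from $\theta$ by $\lambda\rho$ times bounded elements of $S^{-1}_{1,0}$. Hence the Taylor polynomials in Lemma~\ref{explem}, for $\Theta$ at time $0$ and for $1-\Theta$ at time $t$, have coefficients $O(1/R+\lambda\rho^3)=O(1/R)$. We apply that lemma repeatedly with Taylor polynomials of high degree. Since $\mn\Theta\ls\lambda$, this gives
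\[
 \mn{\Theta^jW_0\varphi'}+\mn{(1-\Theta)^jW_t\varphi}\le C_jR^{-j}\qquad\text{for all }j .
\]
Expanding $1=(\Theta+(1-\Theta))^j$, we get $\w{W_t\varphi,W_0\varphi'}=O(R^{-j})$ for all $j$.
\end{proof}

\begin{prop}\label{lowerprop}
We have $\mn u_{(-N)}\gs\lambda^{-N-1}$.
\end{prop}

\begin{proof}
Put $t_*=4R/\beta$, so that $t_*<1$ by \eqref{sizes}. By Lemma~\ref{explem}, the integrand in \eqref{udef} is a wave packet at $\gamma(t)$ with bounded profile, up to an error $O(\mu^{-j})$ with $j$ as large as we wish. By Lemmas \ref{retlem} and \ref{orthlem}, the contribution to $\w{u,\psi}$ from $|t|>t_*$ is negligible. Lemma~\ref{explem} also gives $\mn{(G_t-1)v(t)}\ls\rho$ and $\mn{(a(x,D)-a(\gamma(0)))\psi}\ls\rho$. Hence
\begin{equation}\label{near}
 \w{u,\psi}=\overline{a(\gamma(0))}\int_{-t_*}^{t_*}\w{v(t),\psi}\,dt+O(t_*/\mu).
\end{equation}

The real linear form $\omega=S(0)^*dp_1$ has norm $\beta$. For $|t|\le t_*$ put $\psi_t=W_0e^{-it\omega^w}\phi_0$. The profile is a translate of $\phi_0$ in phase space by at most $4R$, so each of its seminorms is bounded by a power of $R$. The Taylor polynomial of degree $<2$ of the symbol of $P_a$ at $\gamma(0)$ is $\omega$ plus an affine function with bounded coefficients. By Lemma~\ref{explem} and \eqref{sizes}, there is a fixed $j_0\ge0$, independent of $\varepsilon_0$, such that
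\[
 \mn{(D_t+P_a)\psi_t}\ls R^{j_0}\lambda\rho^2\le R^{j_0}\beta/\mu .
\]
We choose $\varepsilon_0=1/(j_0+3)$. Since $\mn{D_t\psi_t}\le\mn{\omega^w\phi_0}\le\beta$, we also have $\mn{P_a\psi_t}\ls\beta$. For $t'$ between $0$ and $t$,
\[
 D_{t'}\w{v(t'),\psi_{t'-t}}=\w{f,\psi_{t'-t}}-\w{(G_{t'}-1)v,P_a\psi_{t'-t}}-\w{v,(D_{t'}+P_a)\psi_{t'-t}} .
\]
The last two terms are $O(R^{j_0}\beta/\mu)$, and $\int_I\mn f\,dt\ls1/\mu$ by \eqref{vest}. It follows that
\[
 \w{v(t),\psi}=\w{\psi,\psi_{-t}}+O(R^{j_0+1}/\mu).
\]
By the second estimate in Lemma~\ref{explem},
\[
 \w{\psi,\psi_{-t}}=\w{\phi_0,e^{it\omega^w}\phi_0}+O(\rho)=e^{-\beta^2t^2/4}+O(\rho).
\]
Inserting this in \eqref{near}, we get
\[
 \w{u,\psi}=\beta^{-1}\overline{a(\gamma(0))}\,\big(2\sqrt\pi+O(1/R)\big).
\]
Since $\beta\ls\lambda$ and $\mn\psi_{(N)}\ls\lambda^N$, the proposition follows.
\end{proof}

\section{The proofs of Theorems \ref{mainthm} and \ref{compthm}}\label{pfsect}

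\begin{proof}[Proof of Proposition \ref{keyprop}]
If the depth is at least $k\log\mu+1$, then Remark~\ref{solvrem} and Propositions \ref{upperprop} and \ref{lowerprop} give $\lambda^{-N-1}\ls\lambda^{\nu+2}\mu^{-k}$. Thus $\mu^k\ls\mu^{r(N+\nu+3)}$, which is impossible for large $\mu$.
\end{proof}

We shall use the following remark. The dilation by $\lambda_0$ is an isometry, and it multiplies the symplectic form by $\lambda_0$. So a transported symplectic frame over $\gamma$ gives one over the dilated curve if we push it forward and multiply it by $\lambda_0^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $U$ as in Section~\ref{norm}, and put $R_0=2+T(\gamma)+\Lambda(\gamma)$. We may assume that $\Delta(\gamma)\ge1$. Then $\im p_s$ vanishes somewhere on $\gamma$, and its time derivative is $O(|H_p|)$. So $1\ls T(\gamma)^2\max_\gamma|H_p|$. The linearized flow transports $H_p$, hence $\min_\gamma|H_p|\gs R_0^{-3}$. It also preserves the symplectic form, so $|\xi|$ varies by a factor $\ls R_0^2$ on $\gamma$.

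Dilate $\gamma$ so that $|\xi|=\lambda_0$ at one point. Choose a symplectic frame of norm $\ls\lambda_0^{-1/2}$ there, and transport it. With $a=1$, $\ell_t=0$ and a large fixed $C$, we take
\[
 T=CR_0^3,\qquad\lambda=CR_0^2\lambda_0,\qquad\rho=CR_0\lambda_0^{-1/2}.
\]
The left side of \eqref{data2} is then $\ls R_0^8\lambda_0^{-1/2}$. Put $\mu=C_1R_0$ and $\lambda_0=\mu^{18}$. If the constant $C_1$ is large, then \eqref{data1} and \eqref{data2} hold with $r=20$, and $\mu\ge\mu_0$. Proposition~\ref{keyprop} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grazcor}]
Drop the index $j$, and put $\Xi=\int_\gamma(1+k_j)|H_p|\,dt$. Then $T(\gamma)\le\Xi/\kappa$, and $|\xi|$ varies by a factor at most $e^\Xi$. The linearized flow preserves the flag
\[
 \br H_p\subset L\subset\ker dp\subset T(T^*X).
\]
On $\br H_p$ its norm is $\ls1/\kappa$. Let $v(t)\in L$ solve the linearized equation $\nabla_tv=\nabla_vH_p$, and let $v^\perp$ be its component orthogonal to $H_p$. Then
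\[
 \tfrac12\tfrac d{dt}|v^\perp|^2=\w{v^\perp,\nabla_{v^\perp}H_p}=|H_p|\,\w{v^\perp,\nabla_{v^\perp}(H_p/|H_p|)},
\]
so the norm of the flow on $L/\br H_p$ is at most $e^\Xi$. The symplectic form identifies the other two quotients with the duals of these two. Thus the flow has norm at most $\Lambda_0=Ce^{2\Xi}/\kappa$ on all four quotients, and we may take $\Lambda_0\ge1$.

Write $\Phi(t',t)$ as a product of at most $1+T(\gamma)$ steps of duration at most one. Each step is bounded, and it is block triangular in the orthogonal splitting defined by the flag. When the product is expanded, a nonzero term has at most three off-diagonal factors. Hence $\Lambda(\gamma)\ls(1+T(\gamma))^3\Lambda_0^4$. It follows that $\log(2+T+\Lambda)\ls1+|\log\kappa|+\Xi$, and Theorem~\ref{mainthm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{psicor}]
The curve $\Gamma$ is not a point and $\max_{\gamma_j}|H_p|\to0$, so $T_j\to\infty$. The primitive of $\im p_s(\Gamma(\theta))$ has a well of positive depth, so uniform convergence gives $\Delta(\gamma_j)\ge cT_j$ for large $j$, with $c>0$.

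By triangularization, $\mn{e^{tF}}\ls(1+|t|)^{2n}$ uniformly on $\Gamma$. Given $\varepsilon>0$, choose $t_0>0$ so that $\mn{e^{\pm t_0F}}<e^{\varepsilon t_0}$ on $\Gamma$. The differentials of $\exp(\pm t_0H_p)$ satisfy the same bound near $\Gamma$. Hence $\Lambda(\gamma_j)\le C_\varepsilon e^{\varepsilon T_j}$ for large $j$. Thus $\log(2+T_j+\Lambda(\gamma_j))=o(T_j)$, and \eqref{main} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compthm}]
Suppose that $P$ is solvable at $K$. Take $j$ large, drop it from the notation, and write $ap=p_1+ip_2$. The lengths are bounded, so $|\xi|\cong1$ on $\gamma$. By \eqref{comp1} we have $|H_{p_1}|\cong|H_p|$, and $|\nabla_vH_{p_i}|\ls|H_p||v|$ for $v\in L$, $i=1,2$. So the linearized flow of $H_{p_1}$ is bounded on $L$ in both time directions, and by duality it is bounded on the quotient by $L$. Since $H_{p_1}\in L$, we get $|H_p|\cong\kappa$ on $\gamma$. We may therefore take $T=C/\kappa$ in \eqref{data1}.

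Choose a bounded symplectic basis $e_i,f_i$ at one point, with $e_i\in L$, and transport it. Then $e_i(t)\in L$ is bounded, and $f_i(t)$ is the sum of a bounded vector and a vector in $L$ of length $O(T)$. Put $\delta=\varepsilon/4$ and $\Lambda_0=\kappa^{-(1+\delta)/2}$, and let $S_0(t)$ be the frame $\Lambda_0e_i(t)$, $f_i(t)/\Lambda_0$. Each of its vectors is the sum of a vector in $L$ of length $O(\Lambda_0)$ and a vector of length $O(1/\Lambda_0)$.

Let $\mathbf n$ be a unit normal to $\ker dp_1$ at $\gamma(t)$. Choose $\ell_t$ vanishing at $\gamma(t)$, so that its differential there is zero on the orthogonal complement of $L$ and
\[
 d\ell_t(v)\,dp_1(\mathbf n)=\nabla^2p_2(v,\mathbf n),\qquad v\in L .
\]
This differential is bounded. So we can take $\ell_t$ bounded in $C^\infty$ and supported in a ball of fixed radius around $\gamma(t)$. The form $\mathcal H=\nabla^2(p_2-\ell_tp_1)$ is bounded, and \eqref{comp2} gives $|\mathcal H(v,\cdot)|\ls\kappa^{2+\varepsilon}|v|$ for $v\in L$. Hence
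\[
 T\mn{S_0^*\mathcal H}\ls\kappa^{-1}(\kappa^{2+\varepsilon}\Lambda_0^2+\Lambda_0^{-2})\ls\kappa^\delta .
\]

Now dilate $\gamma$, $S_0$ and $\ell_t$ by $\lambda_0=\kappa^{-5(1+\delta)}$. The last estimate is unchanged, and the symbols $\ell_t$ are bounded in $S^0_{1,0}$. We can take $\lambda\cong\lambda_0$ and $\rho\cong\kappa^{2(1+\delta)}$. Then
\[
 T^2\rho\ls\kappa^{2\delta},\qquad T\lambda\rho^3\ls\kappa^\delta,\qquad T\mn{S^*dp_2}\ls T\lambda\rho\,\kappa^{4+\varepsilon}\ls\kappa^{\varepsilon-3\delta}=\kappa^\delta .
\]
Thus \eqref{data1} and \eqref{data2} hold with $\mu=\kappa^{-\delta/2}$ and a fixed $r$. Proposition~\ref{keyprop} gives $\Delta_j\ls|\log\kappa_j|$, contrary to the hypothesis.
\end{proof}

\section{The proof of Theorem \ref{convthm}}\label{convsect}

Theorem~\ref{mainthm} shows that (i) implies (ii). To deduce (iii), consider the bicharacteristics on which $s\in[s_1,s_2]$, $y$ is constant with $y_1\ne0$, $\zeta=1$ and the other variables vanish. Along them the normalized principal symbol has the same second order jet as $\alpha\sigma+q/\zeta$. We have $dt=ds/\alpha$, so $B_y$ is a primitive of $\im p_s\,dt$, and $T\ls|y_1|^{-N_0}$. The linearized flow is $S_y$ in the variables $(x,\xi)$, and it is the identity in $(z,\zeta)$. The remaining variations satisfy
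\[
 \dot{\delta y}=0,\quad\dot{\delta\sigma}=-\alpha'_s\,\delta\sigma,\quad\dot{\delta s}=\alpha'_s\,\delta s+\alpha'_y\,\delta y,\quad\dot{\delta\eta}=-\alpha'_y\,\delta\sigma .
\]
Since $\alpha'_s=d\log|\alpha|/dt$, they grow at most by a power of $|y_1|^{-1}$. So (ii) implies (iii).

It remains to prove that (iii) implies (i). Let $Y$ be the set where $s$ is in the interior of $J'$, $|x|<1$, $|y|<\delta$ and $|z|<1$. Take $u\in C_0^\infty(Y)$, and let $\hat u$ be its Fourier transform in $z$. Fix $y$ with $y_1\ne0$ and $\zeta\ge2$, and put $R=\zeta/|y_1|\ge4$. Introduce the vector of operators $Z=(\zeta^{1/2}x,\zeta^{-1/2}D_x)$. The function $w(s)=|\alpha|^{1/2}\hat u(s,\cdot,y,\zeta)$, with values in $\cS(\br^d)$, satisfies
\[
 \big(D_s+\alpha^{-1}q^w(Z)+\alpha^{-1}\overline b\big)w=g,\qquad g=\pm|\alpha|^{-1/2}\zeta^{-1}\widehat{P^*u}.
\]
Let $M(s',s)$ be the unitary propagator of $D_s+\alpha^{-1}q^w(Z)$. Then $M^{-1}ZM=S_yZ$. Duhamel's formula gives
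\begin{equation}\label{duhamel}
 M(s',s)w(s)=e(s')w(s')-i\int_s^{s'}e(s'')M(s',s'')g(s'')\,ds'',
\end{equation}
where $e(s')=\exp(i\int_s^{s'}\overline b/\alpha)$ has modulus $\exp(B_y(s')-B_y(s))$. Put
\[
 \cE=\int_{J'}(\mn g+\mn{Zg})\,ds+\sup_{s}\big\Vert1_{|D_x|>\zeta}|D_x|w(s)\big\Vert .
\]

\begin{lem}\label{convlem}
There is a constant $C'$ such that $\mn{w(s)}\ls R^{C'}\cE$, uniformly in $u$, $s$, $y$ and $\zeta$.
\end{lem}

\begin{proof}
Let $C_1$ be a large constant. Let $[s_1,s_2]$ be the component containing $s$ of the set of $s'\in J'$ where $B_y(s')-B_y(s)\le C_1\log R$. On it we have $|e|\le R^{C_1}$. If it contains an endpoint $s'$ of $J'$, then $w(s')=0$, and \eqref{duhamel} gives $\mn{w(s)}\le R^{C_1}\cE$.

Otherwise $B_y(s_i)-B_y(s)=C_1\log R$ for $i=1,2$. A symplectic matrix has the same norm as its inverse, so \eqref{modcond} gives
\[
 \max_{s'\in[s_1,s_2]}\mn{S_y(s',s)}^2\ge R^{C_1/C}-R .
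\]
The entries of $S_y(s',s)$ are, up to factors $\pm i$, the commutators of the components of $Z$ with those of $M^{-1}ZM$, where $M=M(s',s)$. Heisenberg's inequality therefore gives
\begin{equation}\label{heis}
 \mn{S_y(s',s)}\,\mn{w(s)}^2\le C_d\mn{Zw(s)}\,\mn{ZM(s',s)w(s)},
\end{equation}
where $C_d\ge1$ depends only on $d$. We fix $C_1$ so large that $R^{C_1/C}-R\ge(16C_dR)^2$ for all $R\ge4$. Let $s'\in[s_1,s_2]$ be a point nearest to $s$ where $\mn{S_y(s',s)}=16C_dR$. Then $\mn{S_y(s',s'')}\ls R^2$ for $s''$ between $s$ and $s'$.

Since $w$ is supported where $|x|\le1$, we have
\begin{equation}\label{zest}
 \mn{Zw}\le2R^{1/2}\mn w+\cE\qquad\text{at every point of }J'.
\end{equation}
From \eqref{duhamel} we get $|e(s')|\mn{w(s')}\le\mn{w(s)}+R^{C_1}\cE$. Applying $Z$ to \eqref{duhamel} and using \eqref{zest} at $s'$, we then find
\[
 \mn{ZM(s',s)w(s)}\le2R^{1/2}\mn{w(s)}+C_2R^{C_1+2}\cE
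\]
with a constant $C_2\ge1$. Insert this and \eqref{zest} in \eqref{heis}, and take square roots. The result is
\[
 4R^{1/2}\mn{w(s)}\le2R^{1/2}\mn{w(s)}+C_2R^{C_1+2}\cE,
\]
which proves the lemma.
\end{proof}

Choose $A\in S^0_{1,0}$ depending only on the frequency, such that $A=1$ where $\zeta\le2$ or $|(\xi,\eta)|\ge\zeta$, and $A=0$ for large frequencies in a cone around the positive $\zeta$ axis. The supremum in $\cE$ is bounded by the $L^2$ norm in $s$ of $1_{|D_x|>\zeta}|D_x|D_s\hat u$. We multiply the estimate in Lemma~\ref{convlem} by a high power of $|y_1|$, square it, and integrate over $s$, $y$ and $\zeta\ge2$. Since $|y_1|^{N_0}\ls|\alpha|\ls1$, we obtain integers $N,\nu\ge0$ such that
\begin{equation}\label{weighted}
 \mn{y_1^N1_{D_z\ge2}u}\ls\mn{P^*u}_{(\nu)}+\mn{A(D)u}_{(\nu)},\qquad u\in C_0^\infty(Y).
\end{equation}

To remove the weight, note that the operator $1_{|y_1|\le1/(4\zeta)}1_{|D_{y_1}|\le\zeta}$ on $L^2(\br)$ has Hilbert--Schmidt norm $(2\pi)^{-1/2}<1/2$. Hence
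\[
 \mn f\le2(4\zeta)^N\mn{y_1^Nf}+2\mn{1_{|D_{y_1}|>\zeta}f},\qquad f\in L^2(\br).
\]
Apply this to $\zeta^{-N}\hat u$ for $\zeta\ge2$. Together with \eqref{weighted} and $\mn{1_{D_z<2}u}\le\mn{A(D)u}$, it gives
\[
 \mn u_{(-N)}\ls\mn{P^*u}_{(\nu)}+\mn{A(D)u}_{(\nu)},\qquad u\in C_0^\infty(Y).
\]
By the Hahn--Banach theorem, for every $f\in H^{loc}_{(N)}$ there are $v_1,v_2\in H_{(-\nu)}$ with $f=Pv_1+A(D)^*v_2$ in $Y$. The wave front set of $A(D)^*v_2$ does not meet $\Gamma$. Thus $P$ is microlocally solvable at $\Gamma$, and the proof of Theorem~\ref{convthm} is complete. \qed

\end{document}
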